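\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\geucl}{g_{\mathbb{E}}}
\newcommand{\mE}{m_{\mathrm{eff}}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{A sharp criterion for the mass of relativistic point particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when concentrating matter retains a non-zero ADM mass. For time-symmetric data on any scalar flat, asymptotically Euclidean background, we bound the mass contributed by the matter from above and below, with optimal constants, by capacity-type functionals. This gives a necessary and sufficient condition for the mass to vanish which assumes neither self-similarity nor collapse to a point. On the Euclidean background we also locate the horizon to second order, and we identify the limit of collapse to finitely many points in the presence of charge, momentum and spin.
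\end{abstract}

\maketitle

\section*{Introduction}

A Newtonian point mass can be obtained by shrinking an extended body, and the outcome does not depend on how the body is shrunk. General Relativity is less accommodating. Geroch and Traschen \cite{GT} showed that sources carried by world-lines fall outside a natural class of metrics with distributional curvature. Earlier, Arnowitt, Deser and Misner \cite{ADM1,ADM2} had shrunk a spherical shell at the level of initial data. We use units with $c=1$ and $G=2$, so that the Schwarzschild metric of mass $m$ is $(1+m/|x|)^4\geucl$, and we measure charge so that extremality means $m=|e|$. A shell of coordinate radius $r$, bare mass $M$ and charge $e$ then has ADM mass $m$ given by
\begin{equation}\label{shell}
m(m+r)=Mr+e^2 .
\end{equation}
Letting $r\to0$, they concluded that a neutral point particle has no mass and that a charged one has mass $|e|$.

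To go beyond shells, fix a scalar flat, asymptotically Euclidean metric $h$ and a \emph{matter distribution} $\omega=\phi\dvol_h$, where $\phi\ge0$ is smooth, compactly supported and not identically zero. The time-symmetric constraint $R(g)\dvol_g=32\pi\omega$ for $g=\theta^4h$ is the Relativistic Poisson Problem (RPP)
\begin{equation}\label{RPP}
-\Delta\theta=4\pi\,\phi/\theta,\qquad \theta\to1\ \text{ at infinity}.
\end{equation}
The bare mass is $M=\int\omega$, while the matter contributes only
$$m(\omega):=\int\frac{\omega}{\theta}=m_{\mathrm{ADM}}(g)-m_{\mathrm{ADM}}(h)$$
to the ADM mass. The difference is the effect of self-interaction.

Benjamin and Stavrov Allen \cite{BS} studied \eqref{RPP} for $h=\geucl$. They proved that the metrics become flat when a fixed bare mass collapses to a point. They also treated approximately self-similar families of size $d_n$ and bare mass of order $d_n^{-\alpha}$, for which the mass tends to zero, to a positive limit or to infinity according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. With McDermott \cite{BMS} they extended the case $\alpha=1$ to finitely many copies of one profile.

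Without self-similarity, size and bare mass do not decide the matter: a body of any size can keep nearly all of its bare mass in a far smaller core. Our main result, Theorem \ref{main}, identifies what does decide it. Let $U^\nu$ be the Newtonian potential of a measure $\nu$ on the background, and put
$$\CC(\omega)=\sup\Big\{\int f\omega\ :\ f\ge0,\ \ U^{f^2\omega}\le1\Big\}.$$
For every background and every $\omega$, with support $K$, we prove
$$\tfrac12m^2\le\CC(\omega)^2\le m\,(m+\capa K)\le M\capa K .$$
Thus matter confined to a bounded region loses its mass exactly when $\CC(\omega_n)\to0$. A companion functional $\kappa$ satisfies $\kappa\le m\le\frac32\kappa$ and settles the question with no confinement at all. All of these constants are optimal. For bounded bare mass the criterion is simply that the Newtonian potential of the matter diverges on nearly all of the matter.

Section \ref{criterion} proves these statements. Section \ref{exact} gives the exact limiting mass of a collapse, with a sharp error bound, together with a global model for the geometry and the position of the horizon. Section \ref{moving} removes neutrality and time symmetry. There we show, in particular, that a charge at rest collapses to Reissner--Nordstr\"om data of mass $\sqrt{a^2+e^2}$, where $a$ is the limiting mass of the same matter without its charge. Section \ref{literature} compares our results with earlier work, and Appendix \ref{horizonproof} contains the proof of the horizon theorem. As in \cite{BS}, ``collapse'' describes a sequence of initial data sets and not an evolution.

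\section{A criterion for vanishing mass}\label{criterion}

We first collect the linear theory and solve the RPP. We then state the main theorem and derive it from two lemmas.

A \emph{background} is a connected, complete Riemannian $3$-manifold $(X,h)$ with $R(h)=0$ and a single end, on which $\partial^l(h_{ij}-\delta_{ij})=O(|x|^{-q-|l|})$ for some $q>\frac12$ and all $l$. Any metric with such an end and with non-negative, compactly supported scalar curvature is conformal to a background. Unless we say otherwise, measures are finite, non-negative and compactly supported. We write $\|\nu\|$ for the total mass of $\nu$, and we identify a density with its measure.

Let $\Gamma$ be the Green function of $h$ that decays at infinity, normalized by $-\Delta\Gamma(\cdot,y)=4\pi\delta_y$, and let $U^\nu=\int\Gamma(\cdot,y)\,d\nu(y)$. The capacity of a compact set is
$$\capa K=\frac1{4\pi}\inf\Big\{\int|\nabla v|^2\ :\ v\in C_c^\infty(X),\ v=1\text{ near }K\Big\}.$$
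A Euclidean ball of radius $r$ has capacity $r$. We use the following standard facts; see \cite{Bartnik} for the asymptotics.

\begin{enumerate}
\item[F1] $\Gamma$ is positive and symmetric, and $|x|\,U^\nu(x)\to\|\nu\|$ at infinity. For smooth $\mu$, the ADM mass of $(1+U^\mu)^4h$ is $m_{\mathrm{ADM}}(h)+\|\mu\|$.
\item[F2] The map $y\mapsto\Gamma(\cdot,y)$ is continuous into $L^1_{\mathrm{loc}}$. Hence weak convergence of measures supported in a fixed compact set implies $L^1_{\mathrm{loc}}$ convergence of their potentials.
\item[F3] If $\lambda$ has bounded density and is supported in $K$, then $U^\lambda$ is continuous, it attains its maximum on $K$, and
$$\|\lambda\|^2\le\capa K\int U^\lambda d\lambda .$$
In particular, $U^\lambda\le1$ implies $\|\lambda\|\le\capa K$.
\end{enumerate}
The inequality in F3 is Cauchy--Schwarz applied to $4\pi\|\lambda\|=\int\nabla v\cdot\nabla U^\lambda$.

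\begin{proposition}\label{existence}
Let $F(x,t)=\sum_jc_j(x)t^{-p_j}$ be a finite sum, with $p_j>0$ and with smooth coefficients $0\le c_j=O(|x|^{-4})$.
\begin{enumerate}
\item Suppose $u,v>0$ satisfy $-\Delta u\le F(x,u)$ and $-\Delta v\ge F(x,v)$ on an open set, and $\limsup(u-v)\le0$ at its boundary and at infinity. Then $u\le v$.
\item For each $a>0$ there is a unique positive solution $\theta_a$ of $-\Delta\theta=F(x,\theta)$ with limit $a$ at infinity. It satisfies $\theta_a=a+U^{F(\cdot,\theta_a)/4\pi}$.
\item If $F=4\pi\phi/t$ for a matter distribution $\omega=\phi\dvol_h$, the same holds for $a=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $(u-v)_+$ is subharmonic, which proves (1) and uniqueness. For (2), apply the method of sub- and supersolutions to the pair $a$ and $a+U^{F(\cdot,a)/4\pi}$. For (3) we argue as in \cite{S}. By (1), $\theta_a\le\theta_b\le\theta_a+b-a$ for $a<b$, so $\theta_a$ converges uniformly as $a\downarrow0$. Since $\theta_a\ge U^{\omega/\theta_1}>0$ for $a\le1$, we may pass to the limit in the integral equation. The limit is smooth by elliptic regularity.
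\end{proof}

The solution of the RPP is therefore $\theta=1+U^\mu$, where $\mu=\omega/\theta$ and $\|\mu\|=m(\omega)$. Conversely, every smooth measure $\mu\neq0$ arises in this way, from $\omega=(1+U^\mu)\mu$. The next definition involves only the linear theory of the background.

\begin{definition}
For a matter distribution $\omega$ we set
\begin{align*}
\kappa(\omega)&=\inf_\nu\ \max\Big\{\|\nu\|,\ \int\frac{\omega}{1+U^\nu}\Big\},\\
\CC(\omega)&=\sup\Big\{\int f\omega\ :\ f\ge0\text{ bounded and Borel},\ \ U^{f^2\omega}\le1\Big\},\\
\Lambda(\omega)&=\int\frac{\omega}{\sqrt{1+2U^\omega}} .
\end{align*}
The infimum is over all measures $\nu$.
\end{definition}

\begin{theorem}\label{main}
Let $\omega$ be a matter distribution on any background, with support $K$ and bare mass $M$. Then $m=m(\omega)$ satisfies
\begin{gather}
\kappa(\omega)\le m\le\tfrac32\,\kappa(\omega),\label{kappa}\\
\tfrac12m^2\le\CC(\omega)^2\le m\,(m+\capa K)\le M\capa K,\label{chain}\\
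\Lambda(\omega)\le m\le\tfrac32\,\Lambda(\omega)^{2/3}M^{1/3}.\label{explicit}
\end{gather}
None of the five inequalities in \eqref{kappa} and \eqref{chain} can be improved by a constant factor, even on the Euclidean background.
\end{theorem}

The first lemma turns any trial potential into an upper bound for the mass.

\begin{lemma}\label{trial}
We have $\theta^2\le1+2U^\omega$, and for every measure $\nu$,
\begin{equation}\label{key}
m(\omega)\le\int\frac{\omega}{1+U^\nu}+\frac12\|\nu\| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\nu$ is smooth, and put $u=1+U^\nu$. Picone's identity and $\Delta u\le0$ give
$$\Delta\frac{\theta^2}{u}=\frac{2\theta\Delta\theta}{u}-\frac{\theta^2\Delta u}{u^2}+2u\Big|\nabla\frac\theta u\Big|^2\ge-\frac{8\pi\phi}{u}.$$
Since $\theta^2/u\to1$ at infinity, the maximum principle yields
\begin{equation}\label{pointwise}
\theta^2\le u\,\big(1+2U^{\omega/u}\big).
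\end{equation}
The choice $\nu=0$ is the first claim. Comparing the coefficients of $1/|x|$ in \eqref{pointwise} by means of F1, we obtain $2m\le\|\nu\|+2\int\omega/u$.

A general $\nu$ is a weak limit of smooth measures with the same mass and with supports in a fixed compact set. Inequality \eqref{key} passes to this limit by F2.
\end{proof}

The second lemma shows that the supremum defining $\CC$ is also a minimum.

\begin{lemma}\label{duality}
We have $\CC(\omega)^2=\min\{\int\omega/U^\nu:\|\nu\|=1\}$.
\end{lemma}

\begin{proof}
Write $I(\nu)=\int\omega/U^\nu$. If $f$ is admissible and $\|\nu\|=1$, then Cauchy--Schwarz and the symmetry of $\Gamma$ give
$$\Big(\int f\omega\Big)^2\le I(\nu)\int U^\nu f^2\omega=I(\nu)\int U^{f^2\omega}d\nu\le I(\nu).$$

For the converse, note that $\Gamma\ge c_0>0$ on $K\times K$. By F2, $I$ is weakly continuous on the compact set of probability measures supported in $K$. Let $\nu_*$ be a minimizer on this set, and put $u_*=U^{\nu_*}$ and $I_*=I(\nu_*)$. For $z\in K$ we differentiate $I((1-t)\nu_*+t\delta_z)$ at $t=0^+$. This is legitimate because the integrands of the difference quotients are bounded by $c_0^{-2}|\Gamma(\cdot,z)-u_*|\,\phi\in L^1$. The result is
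$$0\le\int\frac{u_*-\Gamma(\cdot,z)}{u_*^2}\,\omega=I_*-U^{\omega/u_*^2}(z).$$
By F3, $U^{\omega/u_*^2}\le I_*$ on all of $X$. Hence $f=I_*^{-1/2}/u_*$ is admissible, and $\int f\omega=I_*^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The choice $\nu=\mu$ shows that $\kappa\le m$, and \eqref{key} shows that $m\le\frac32\kappa$.

Next apply \eqref{key} to $t\nu_*$, with $\nu_*$ as in Lemma \ref{duality}. This gives $m\le\CC^2/t+t/2$, and $t=\sqrt2\,\CC$ yields $m\le\sqrt2\,\CC$. If $f$ is admissible and $\lambda=f^2\omega$, then by Cauchy--Schwarz and F3
$$\Big(\int f\omega\Big)^2\le\int\frac\omega\theta\int\theta\,d\lambda=m\Big(\|\lambda\|+\int U^\lambda d\mu\Big)\le m\,(\capa K+m).$$
Also by F3,
$$M=\int\theta\,d\mu=m+\int U^\mu d\mu\ge m+\frac{m^2}{\capa K}.$$
This proves \eqref{chain}.

The lower bound in \eqref{explicit} follows from $\theta^2\le1+2U^\omega$. For $0<s\le1$ we have $(1+sU^\omega)^2\ge s(1+2U^\omega)$. So \eqref{key} with $\nu=s\omega$ gives $m\le s^{-1/2}\Lambda+sM/2$, and we take $s=(\Lambda/M)^{2/3}\le 1$.

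It remains to prove optimality. Let $h=\geucl$ and let $\omega$ be radial. The mean of $U^\nu$ over the sphere $|x|=t$ is at most $\|\nu\|/t$. By Jensen's inequality, point masses at the origin are therefore optimal both in Lemma \ref{duality} and in the definition of $\kappa$. Thus
\begin{equation}\label{radial}
\CC(\omega)^2=\int|x|\,\omega,\qquad
\kappa(\omega)=\inf_{s\ge0}\max\{s,\Psi(s)\},\qquad
\Psi(s)=\int\frac{|x|\,\omega}{|x|+s}.
\end{equation}
We prescribe a smooth radial $\mu$ and set $\omega=(1+U^\mu)\mu$. Recall that in this case $U^\mu(x)=\int d\mu(y)/\max\{|x|,|y|\}$.

First let $\mu$ have mass $m$ and concentrate on the sphere $|x|=r$. Then
$$\capa K\to r,\qquad Mr\to m(m+r),\qquad \CC^2\to m(m+r),\qquad \kappa\to m .$$
So the first inequality in \eqref{kappa} and the last two in \eqref{chain} are optimal.

Now let $\sigma_N$ be a smooth radial probability measure, divided equally among $N$ thin shells in $\{0<|x|\le1/N\}$. Choose the shells so that radii in different shells differ by a factor of at least $N$. Then
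$$\int|x|\,U^{\sigma_N}d\sigma_N=\frac12+\frac12\iint\frac{\min\{|x|,|y|\}}{\max\{|x|,|y|\}}\,d\sigma_N\,d\sigma_N=\frac12+O(1/N).$$
For $\mu=\sigma_N$ we have $m=1$ and $\CC^2\to\frac12$, so the first inequality in \eqref{chain} is optimal.

Finally, let $\mu=\sigma_N+\sigma_N'$, where $\sigma_N'$ is smooth and radial, has mass $\frac12$ and is supported in $\{|x|\ge N\}$. Then $m=\frac32$. Each of the two pieces contributes at most $\frac12+O(1/N)$ to $\Psi(1)$, and so $\kappa\le1+O(1/N)$.
\end{proof}

We say that $\omega_n$ \emph{collapses onto} a compact set $S$ if each neighborhood of $S$ contains the support of $\omega_n$ for all large $n$.

\begin{corollary}\label{iff}
Let $\omega_n$ be any sequence of matter distributions on a fixed background, and let $m_n=m(\omega_n)$.
\begin{enumerate}
\item The sequence $m_n$ tends to zero, is bounded, or tends to infinity if and only if $\kappa(\omega_n)$ does the same.
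\item If the supports have bounded capacity, then $\kappa$ may be replaced by $\CC$ in (1).
\item If the bare masses are bounded, then $m_n\to0$ if and only if
$$\omega_n\big(\{U^{\omega_n}\le t\}\big)\to0\quad\text{for every }t>0 .$$
\item A compact set $S$ has capacity zero if and only if $m_n\to0$ for every sequence of bounded bare mass that collapses onto $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Claims (1) and (2) follow from \eqref{kappa} and \eqref{chain}. Claim (3) follows from \eqref{explicit} and the inequalities
$$\frac{\omega(\{U^\omega\le t\})}{\sqrt{1+2t}}\le\Lambda(\omega)\le\omega(\{U^\omega\le t\})+\frac{M}{\sqrt{1+2t}} .$$

If $\capa S=0$, then the supports $K_n$ satisfy $\capa K_n\to0$, and $m_n^2\le M_n\capa K_n\to0$.

If $\capa S>0$, take smooth compact neighborhoods $S_n$ decreasing to $S$, with capacitary potentials $v_n$. Let $\chi_n$ be smooth, concave and non-decreasing, with $\chi_n(t)=t$ for $t\le1-2\eta_n$ and with $\chi_n$ constant for $t\ge1-\eta_n$. Then $\chi_n(v_n)=U^{\mu_n}\le1$ for a smooth measure $\mu_n$ of mass $\capa S_n$. If $\eta_n>0$ is small enough, $\mu_n$ is supported within distance $1/n$ of $S_n$. The distributions $(1+U^{\mu_n})\mu_n$ collapse onto $S$, have bare mass at most $2\capa S_1$, and satisfy $m_n\ge\capa S$.
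\end{proof}

\begin{remark}
Since $\theta_n-1$ is the potential of a measure of mass $m_n$, it is $O(m_n)$ with all derivatives on compact sets that stay away from the supports. For bare mass $M$ in a Euclidean ball of radius $r_n$, we recover the vanishing mass theorem of \cite{BS} with the rate $\sqrt{Mr_n}$. Smooth curves have capacity zero, so strings lose their mass too. By \eqref{radial}, a radial collapse keeps its mass exactly when the first moment $\int|x|\,\omega_n$ stays away from zero.
\end{remark}

\section{Collapse without self-similarity}\label{exact}

When the support has small capacity, the mass can be found exactly in the limit. Let $\Theta$ be the positive solution of $-\Delta\Theta=4\pi\phi/\Theta$ that tends to $0$ at infinity, and put
$$\mE(\omega)=\int\frac{\omega}{\Theta}.$$
This quantity was introduced in \cite{BS} for the limiting profile of a self-similar family. We apply it to the distribution itself, so that no limiting profile is needed.

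\begin{theorem}\label{exactmass}
On any background,
\begin{equation}\label{defect}
0\le\mE(\omega)-m(\omega)\le\tfrac12\capa K,
\end{equation}
and the constant $\frac12$ is optimal. If $h=\geucl$ and $K$ lies in a closed ball of radius $r$, then on all of $\R^3$
\begin{equation}\label{model}
\Big(1-\frac{2r}{\mE(\omega)}\Big)(1+\Theta)\le\theta\le1+\Theta .
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{existence} gives $\Theta\le\theta\le1+\Theta$. Put $z=\theta-\Theta$ and
$$\nu=\frac\omega\Theta-\frac\omega\theta=\frac{z\,\omega}{\theta\Theta}\ge0 .$$
Then $\|\nu\|=\mE-m$ and $z=1-U^\nu$. For $v\in C_c^\infty$ equal to $1$ near $K$, integration by parts gives
$$4\pi\int\frac{\omega}{\Theta^2}=\int(-\Delta\Theta)\frac{v^2}{\Theta}=\int|\nabla v|^2-\int\Theta^2\Big|\nabla\frac v\Theta\Big|^2 .$$
Hence $\int\omega/(\theta\Theta)\le\int\omega/\Theta^2\le\capa K$. By Cauchy--Schwarz, $\|\nu\|^2\le\capa K\int z\,d\nu$. Adding F3 and using $z+U^\nu=1$, we obtain $2\|\nu\|^2\le\|\nu\|\capa K$. This is \eqref{defect}.

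For thin Euclidean shells of radius $r$, the identity $M=\int\Theta\cdot(\omega/\Theta)$ shows that $\mE^2\to Mr=m(m+r)$ as the thickness tends to zero. Since $\sqrt{m(m+r)}-m\to r/2$ as $m\to\infty$, the constant is optimal.

For \eqref{model}, center the ball at the origin. The maximum principle gives $1+\Theta-\theta=U^\nu\le\min\{1,r/|x|\}$, while $\Theta\ge\mE/(|x|+r)$. Therefore $U^\nu\le2r\Theta/\mE$.
\end{proof}

Suppose that $\omega_n$ collapses onto a point $p$ of any background. By \eqref{defect}, the functions $\theta_n$ converge away from $p$ if and only if $\mE(\omega_n)$ has a finite limit $a$. In that case $\theta_n\to1+a\,\Gamma(\cdot,p)$ with all derivatives on compact subsets of $X\smallsetminus\{p\}$.

\begin{remark}
On $\R^3$, multiplying $\omega$ by $t$ multiplies $\mE$ by $\sqrt t$, and so does pushing $\omega$ forward by the dilation $x\mapsto tx$. For the families of \cite{BS}, with profiles $\Omega_n$ supported in a fixed ball, \eqref{defect} thus reads
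$$m(\omega_n)=d_n^{(1-\alpha)/2}\,\mE(\Omega_n)+O(d_n).$$
This explains the threshold $\alpha=1$, and it holds whether or not the $\Omega_n$ converge.

Moreover, $\Theta^4\geucl$ extends to a smooth metric on $S^3$ \cite{BS}. Whenever $r/\mE\to0$, \eqref{model} shows that the data are globally $(1+o(1))$-bi-Lipschitz to the single model $(1+\Theta)^4\geucl$. This model is the closed space $(S^3,\Theta^4\geucl)$ joined to a Euclidean end by a neck.
\end{remark}

\subsection*{The position of the horizon}
Let $h=\geucl$, and let $\bar x=m^{-1}\int y\,d\mu(y)$ be the center of mass. Choose $r$ so that $K$ lies in the closed ball of radius $r$ about $\bar x$; the choice $r=\operatorname{diam}K$ always works. The following theorem is proved in Appendix \ref{horizonproof}.

\begin{theorem}\label{horizon}
Let $\omega$ be any matter distribution on $\R^3$, and let $m=m(\omega)$.
\begin{enumerate}
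\item If $m\ge10r$, then every closed minimal surface of $\theta^4\geucl$ that avoids $B(\bar x,2r)$ lies in the shell
$$\big|\,|x-\bar x|-m\,\big|<7r^2/m .$$
\item There are universal constants $\e_0,C>0$ such that for $r\le\e_0m$ there is exactly one such surface. It is a radial graph $|x-\bar x|=me^f$ with $\|f\|_{C^2(S^2)}\le C(r/m)^2$, and it is the outermost minimal surface.
\end{enumerate}
\end{theorem}

In \cite{BS} the radius of the outermost minimal surface is determined up to unspecified constant factors. For the same families, Theorem \ref{horizon} determines it up to a factor $1+O(d_n^{1+\alpha})$.

\section{The analysis of charged and moving sources}\label{moving}

In this section the background is Euclidean, and we allow $\omega=0$, with $m=\mE=0$. Besides $\omega$ we prescribe a charge density $\rho$, of either or both signs, and a momentum density $J$. Both are smooth and compactly supported, and $\|\rho\|$, $\|J\|$ denote their $L^1$ norms. Put $V=U^\rho$ and $A=\mathcal B*J$, where
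$$\mathcal B(z)P=\frac3{|z|^2}\Big(P\otimes\hat z+\hat z\otimes P-(\geucl-\hat z\otimes\hat z)\,P\cdot\hat z\Big),\qquad \hat z=\frac z{|z|},$$
is the Bowen--York kernel \cite{BY}. Then $A$ is trace free and $\operatorname{div}A=16\pi J$. The metric $\theta^4\geucl$, the second fundamental form $\theta^{-2}A$ and the electric field $-\theta^{-6}\nabla V$ solve the Einstein--Maxwell constraints with these sources provided that
\begin{equation}\label{lich}
-\Delta\theta=\frac{4\pi\phi}{\theta}+F(x,\theta),\qquad F(x,t)=\frac{|\nabla V|^2}{t^3}+\frac{|A|^2}{8t^7}.
\end{equation}
By Proposition \ref{existence} there is a unique positive solution with $\theta\to1$. Its ADM energy is $\mathcal E=-\frac1{4\pi}\int\Delta\theta$.

\begin{definition}\label{admissible}
Let $p_1,\dots,p_L$ be distinct points and let $r_n\to0$. A sequence $(\omega_n,\rho_n,J_n)=\sum_i(\omega_{n,i},\rho_{n,i},J_{n,i})$, whose $i$-th summand is supported in $B(p_i,r_n)$, is a \emph{controlled collapse} if for each $i$:
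\begin{enumerate}
\item[C1] $\mE(\omega_{n,i})\to a_i<\infty$;
\item[C2] $\int\rho_{n,i}\to e_i$ and $r_n|\log r_n|^{1/2}\|\rho_{n,i}\|\to0$;
\item[C3] $\int J_{n,i}\to P_i$, $\int(y-p_i)^jJ_{n,i}\to T_i^j$ for $j=1,2,3$, and $r_n\|J_{n,i}\|$ is bounded.
\end{enumerate}
\end{definition}

Nothing is assumed about the shapes of the sources. Condition C3 allows $\|J_{n,i}\|$ to grow like $1/r_n$, which is the rate needed for a non-zero limiting spin. Write $Y=\R^3\smallsetminus\{p_1,\dots,p_L\}$. Taylor's theorem shows that $V_n$ and $A_n$ converge in $C^\infty_{\mathrm{loc}}(Y)$ to
$$V_\infty=\sum_i\frac{e_i}{|x-p_i|},\qquad A_\infty=\sum_i\Big(\mathcal B(x-p_i)P_i-\sum_j\partial_j\mathcal B(x-p_i)T_i^j\Big).$$
Let $F_n$ and $F_\infty$ be the corresponding functions in \eqref{lich}.

\begin{theorem}\label{limit}
For a controlled collapse, the solutions $\theta_n$ of \eqref{lich} converge in $C^\infty_{\mathrm{loc}}(Y)$ to the unique positive solution of
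\begin{equation}\label{puncture}
-\Delta\theta=F_\infty(x,\theta)\ \text{ on }Y,\qquad \lim_{|x|\to\infty}\theta=1,\qquad \lim_{x\to p_i}|x-p_i|\,\theta=a_i .
\end{equation}
The ADM energies converge to the ADM energy of the limit.
\end{theorem}

The main point is that the fields $\nabla V_n$ and $A_n$ add nothing to the strength $a_i$ of the poles, although we have no bound on their $L^2$ norms inside the sources. The next lemma replaces such a bound. Put $W^\lambda(x)=\int|x-y|^{-2}d\lambda(y)$.

\begin{lemma}\label{wolff}
Let $\lambda$ be a probability measure with bounded density, supported in $B(0,r)$. For every $p>1$,
$$\int_{B(0,2r)}\frac{(W^\lambda)^2}{(U^\lambda)^p}\,dx\le\frac{72\pi p}{p-1}\,(3r)^{p-1}.$$
\end{lemma}

\begin{proof}
Let $\Phi(s)=\max\{s,1/(3r)\}^{-p}$. This function is non-increasing, and $\Phi(U^\lambda)=(U^\lambda)^{-p}$ on $B(0,2r)$. For $t>0$ define
$$u_y(t)=\int\frac{d\lambda(z)}{|y-z|+t}.$$
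Let $t=|x-y|$. The triangle inequality gives $U^\lambda(x)\ge u_y(t)$. If $|x-z|\ge t$, it also gives $|y-z|+t\le3|x-z|$. By symmetry in $y$ and $z$,
\begin{align*}
W^\lambda(x)^2&\le2\iint_{|x-y|\le|x-z|}\frac{d\lambda(y)\,d\lambda(z)}{|x-y|^2|x-z|^2}\\
&\le18\int\frac{-u_y'(|x-y|)}{|x-y|^2}\,d\lambda(y).
\end{align*}
Multiply by $\Phi(U^\lambda(x))$ and integrate in polar coordinates about $y$. This yields
\begin{align*}
\int_{\R^3}(W^\lambda)^2\Phi(U^\lambda)\,dx&\le72\pi\int\!\!\int_0^\infty\Phi(u_y(t))\,(-u_y'(t))\,dt\,d\lambda(y)\\
&\le72\pi\int_0^\infty\Phi(s)\,ds .
\end{align*}
The last integral equals $\frac p{p-1}(3r)^{p-1}$.
\end{proof}

We use the lemma to build a barrier whose pole is as weak as we please. Let $F_{n,i}$ be the function in \eqref{lich} formed from $\rho_{n,i}$ and $J_{n,i}$ alone. Note that $F_n\le L\sum_iF_{n,i}$.

\begin{proposition}\label{barrier}
Fix $i$ and $0<\tau\le1$. There are $C^2$ functions $w_{n,i}\ge0$, tending to $0$ at infinity, such that
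$$-\Delta w_{n,i}\ge L\,F_{n,i}(x,1+w_{n,i}),\qquad w_{n,i}\le\frac{2\tau}{|x-p_i|}+b_{\tau,i}+o(1).$$
Here $b_{\tau,i}$ is a bounded function, independent of $n$, that tends to $0$ at infinity. The term $o(1)$ tends to zero as $n\to\infty$, locally uniformly away from $p_i$.
\end{proposition}

\begin{proof}
We take $p_i=0$ and drop the index $i$. Let $\hat\rho_n=|\rho_n|/\|\rho_n\|$ and $\hat J_n=|J_n|/\|J_n\|$. If either source vanishes, use any smooth probability density in $B(0,r_n)$ instead. Define
$$\lambda_n=\tau(\hat\rho_n+\hat J_n),\qquad \gamma_n=\frac L{4\pi}F_n(\cdot,1+U^{\lambda_n}),\qquad w_n=U^{\lambda_n}+U^{\gamma_n}.$$
The densities are locally Lipschitz and $\gamma_n=O(|x|^{-4})$, so $w_n$ is $C^2$ and tends to $0$ at infinity. The differential inequality holds because $F_n$ is non-increasing in $t$. Also $U^{\lambda_n}\to2\tau/|x|$ away from the origin. It remains to estimate $U^{\gamma_n}$.

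We have $|\nabla V_n|\le\|\rho_n\|W^{\hat\rho_n}$ and $|A_n|\le C\|J_n\|W^{\hat J_n}$. Lemma \ref{wolff} with $p=3$ and $p=7$ gives
$$\int_{B(0,2r_n)}\gamma_n\le C\big(\tau^{-3}\|\rho_n\|^2r_n^2+\tau^{-7}\|J_n\|^2r_n^6\big)\to0 .$$

Now let $|x|\ge2r_n$ and put $D_n=r_n\|\rho_n\|$. Taylor's theorem, C2 and C3 give
$$|\nabla V_n|\le C\big(|x|^{-2}+D_n|x|^{-3}\big),\qquad |A_n|\le C\big(|x|^{-2}+|x|^{-3}\big).$$
In this region $1+U^{\lambda_n}\ge\tau(1+|x|)/|x|$. Hence
$$\gamma_n\le\frac{C_\tau}{|x|(1+|x|)^3}+\frac{C_\tau D_n^2}{|x|^3(1+|x|)^3}\qquad\text{for }|x|\ge2r_n .$$
The potential of the first term is bounded and tends to $0$ at infinity; we call it $b_\tau$. The integral of the second term over $|x|\ge2r_n$ is $O(D_n^2|\log r_n|)$, which tends to zero by C2.

Thus $\gamma_n$ is at most the first term plus a density of total mass $o(1)$. This remaining density tends to zero uniformly outside each ball about the origin. Its potential therefore tends to zero locally uniformly away from the origin.
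\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $\theta^0_{n,i}$ solve the RPP for $\omega_{n,i}$ alone. By C1 and Theorem \ref{exactmass}, $\theta^0_{n,i}\to1+a_i/|x-p_i|$ away from $p_i$. Each $\theta^0_{n,i}$ is a subsolution of \eqref{lich}. The function
$$\bar\theta_n=1+\sum_i\big(\theta^0_{n,i}-1+w_{n,i}\big)$$
is a supersolution, because it dominates each $\theta^0_{n,i}$ and each $1+w_{n,i}$. Hence $\theta^0_{n,i}\le\theta_n\le\bar\theta_n$.

By interior elliptic estimates, every subsequence of $\theta_n$ has a further subsequence that converges in $C^\infty_{\mathrm{loc}}(Y)$. Its limit $\theta$ solves $-\Delta\theta=F_\infty(x,\theta)$. For every $i$ and every $\tau\in(0,1]$ it satisfies
$$1+\frac{a_i}{|x-p_i|}\le\theta\le1+\sum_j\Big(\frac{a_j+2\tau}{|x-p_j|}+b_{\tau,j}\Big).$$
Since $\tau$ is arbitrary, $\theta$ satisfies \eqref{puncture}.

Suppose that $\theta'$ is another positive solution of \eqref{puncture}, and let $\e>0$. Then $\theta'+\e\,(1+\sum_i|x-p_i|^{-1})$ is a supersolution that exceeds $\theta$ near each $p_i$ and near infinity. By comparison it is at least $\theta$ on all of $Y$. Letting $\e\to0$ and exchanging the roles of the two solutions gives $\theta=\theta'$. It follows that the whole sequence converges.

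Finally, for a fixed large $R$,
$$4\pi\mathcal E_n=-\int_{|x|=R}\partial_r\theta_n+\int_{|x|>R}F_n(x,\theta_n)\,dx .$$
The last integrand is at most $C|x|^{-4}$, so dominated convergence applies.
\end{proof}

\subsection*{The case of neutral sources at rest}
If $V_\infty$ and $A_\infty$ vanish, the limit is the Brill--Lindquist factor $1+\sum_ia_i/|x-p_i|$ of \cite{BL}. This extends the Superposition Theorem of \cite{BMS} to sources of arbitrary, unrelated shapes.

\subsection*{The case of a charge at rest}
Let $L=1$, $p_1=0$ and $A_\infty=0$. Direct substitution shows that the solution of \eqref{puncture} is the Reissner--Nordstr\"om factor
$$\theta=\Big(\Big(1+\frac m{|x|}\Big)^2-\frac{e^2}{|x|^2}\Big)^{1/2},\qquad m=\sqrt{a^2+e^2}.$$
In particular the limit is never super-extremal. If the bare masses satisfy $M_nr_n\to0$, then $a=0$ by \eqref{chain} and \eqref{defect}, and so $m=|e|$. The conclusion drawn from \eqref{shell} in \cite{ADM1} therefore holds for bodies of any shape, with charges of mixed sign subject to C2.

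\subsection*{The case of momentum and spin}
If the matrices $T_i$ are antisymmetric, then $A_\infty$ is the Bowen--York tensor with momenta $P_i$ and spins $\lim\int(y-p_i)\times J_{n,i}$. For $e_i=0$ and $a_i>0$ the limit is the puncture data set of Brandt and Br\"ugmann \cite{BB}. Its puncture parameters are the limits of $\mE(\omega_{n,i})$.

\begin{remark}
The second condition in C2 cannot be relaxed to boundedness. Take $\omega_n=0$ and $J_n=0$. Let $\rho_n$ be an $x_1$-derivative of a fixed radial bump rescaled to $B(0,r_n)$, normalized so that $V_n=|\log r_n|^{-1/2}x_1/|x|^3$ outside that ball. Then $\int\rho_n=0$ and $r_n|\log r_n|^{1/2}\|\rho_n\|$ is constant. The conclusion of Theorem \ref{limit} would give $\mathcal E_n\to0$.

Put $E=\max\{\mathcal E_n,\sqrt{r_n}\}$. For $s\le E$, the mean of $\theta_n$ over $|x|=s$ is at most $1+\mathcal E_n/s\le2E/s$. Outside the ball, $|\nabla V_n|^2\ge|\log r_n|^{-1}|x|^{-6}$. By Jensen's inequality,
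$$E\ge\mathcal E_n\ge\frac1{|\log r_n|}\int_{r_n}^Es^{-4}\Big(\frac s{2E}\Big)^3ds\ge\frac1{16E^3}.$$
Hence $\mathcal E_n\ge\frac12$ for large $n$.
\end{remark}

\section{Connections to the literature}\label{literature}

\subsection{The self-similar framework}
The closest earlier results are those of \cite{BS,BMS}, from which we take the formulation of the problem and the quantity $\mE$. They concern neutral, time-symmetric, conformally flat data, and they obtain a non-zero limiting mass under a self-similarity hypothesis. The papers \cite{S,BMS} also study a variant of \eqref{RPP} with other powers of $\theta$, which we have not pursued. In \cite{BS} the convergence of the profiles is used to obtain smooth convergence inside the matter. Without that hypothesis we claim only the uniform estimate \eqref{model} there.

\subsection{Singular elliptic equations}
Equations of the form $-\Delta u=\omega/u^\gamma$ on bounded domains have a large literature, surveyed in \cite{OlP}. Boccardo and Orsina \cite{BO} showed that approximate solutions degenerate when the data concentrate on a set of zero capacity, and Orsina and Petitta \cite{OrP} solved the equation for diffuse measures. The qualitative link between capacity and vanishing in Corollary \ref{iff}(4) should therefore be credited to them. What Theorem \ref{main} adds is a two-sided estimate with optimal constants. It applies to every sequence, including those of unbounded bare mass, which are the only ones that can produce a massive neutral point particle.

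The case $u=1$ of \eqref{pointwise} appears in \cite{BS}. For general superharmonic $u$, the estimates of Grigor'yan and Verbitsky \cite{GV} correspond in our setting to $\theta^2\le u^2+2uU^{\omega/u}$, which would give $m\le2\kappa$. Replacing $u^2$ by $u$, as in \eqref{pointwise}, is what makes our constants optimal. Lemma \ref{wolff} is a weighted relative of Wolff's inequality \cite{HW}.

\subsection{Binding energy and punctures}
The last inequality in \eqref{chain} is elementary. It says that the neutral shell \eqref{shell} maximizes the mass among bodies with a given bare mass and capacity. In spherical symmetry, Bizo\'n, Malec and \'O Murchadha \cite{BMO} proved the extremality of the shell in terms of proper radius. That is a different statement, which we do not reprove.

Distributional sources for Bowen--York data are discussed in \cite{Tonita}. We are not aware of an earlier proof that puncture data are the limits of smooth solutions of the constraints with sources of arbitrary shape.

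\appendix
\section{Proof of the horizon theorem}\label{horizonproof}

The proof uses round spheres as barriers. It then constructs one minimal surface by the Implicit Function Theorem, as in \cite{BS}, and uses the dilates of that surface as finer barriers.

\begin{proof}[Proof of Theorem \ref{horizon}]
After a translation and a dilation, $\bar x=0$ and $\theta=1+U^\mu$, where $\mu$ is a probability measure supported in $\{|y|\le\e\}$ and $\e=r/m\le\frac1{10}$. For $R>\e$, the outward mean curvature of the sphere $|x|=R$ is
\begin{equation}\label{H}
H=\frac2{R\theta^3}\big(\theta+2x\cdot\nabla\theta\big)=\frac{2(1-\Pi)}{R\theta^3},\qquad \Pi(x)=\int\frac{R^2-|y|^2}{|x-y|^3}\,d\mu(y).
\end{equation}
The integrand of $\Pi$ is a Poisson kernel. In terms of the Legendre polynomials $\mathcal P_l$ it equals $R^{-1}\sum_l(2l+1)(|y|/R)^l\mathcal P_l(\hat x\cdot\hat y)$. The term $l=1$ integrates to zero because $\bar x=0$. Therefore
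$$|R\,\Pi-1|\le\eta(\e/R),\qquad \eta(t)=\sum_{l\ge2}(2l+1)t^l=\frac{t^2(5-3t)}{(1-t)^2}.$$
Note that $\eta(t)\le6t^2$ for $t\le0.11$, and that $\eta(\frac15)=0.275$. We consider three ranges of $R$.

If $R\ge1+7\e^2$, then $R>1+\eta(\e/R)$, so $H>0$.

If $\frac12\le R\le1-7\e^2$, then $H<0$ provided that $R+\eta(\e/R)<1$. The left side is convex in $R$. At $R=\frac12$ it is at most $0.775$, and at $R=1-7\e^2\ge0.93$ it is at most $1-7\e^2+6\e^2/0.93^2<1$. So $H<0$ throughout this range.

If $2\e\le R\le\frac12$, we use the direct bound $\Pi\ge(R-\e)/(R+\e)^2$. The concave function $R-\e-(R+\e)^2$ takes the positive values $\e-9\e^2$ and $\frac14-2\e-\e^2$ at the two endpoints. So $\Pi>1$ and again $H<0$.

A minimal surface cannot touch a surface with $H>0$ from the inside, or a surface with $H<0$ from the outside. Consider the points of a closed minimal surface that are farthest from and nearest to the origin. The first shows that the surface lies in $\{|x|<1+7\e^2\}$. The second shows that, if it avoids $B(0,2\e)$, it lies in $\{|x|>1-7\e^2\}$. This proves (1).

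For (2), let $Z=\{\frac12\le|x|\le2\}$ and $\theta_S=1+1/|x|$. Since $\bar x=0$, Taylor's theorem gives $\|\theta-\theta_S\|_{C^4(Z)}\le C\e^2$ with a universal $C$. Let $\mathcal M(f,\theta)$ be the mean curvature of $\{e^{f(s)}s:s\in S^2\}$ with respect to $\theta^4\geucl$. Near $(0,\theta_S)$ this defines a $C^1$ map
$$\mathcal M:C^{2,1/2}(S^2)\times C^4(Z)\to C^{0,1/2}(S^2),\qquad \mathcal M(0,\theta_S)=0 .$$
We have $\mathcal M=\theta^{-2}(H_{\geucl}+4\,\partial_{\mathbf n}\log\theta)$, where $\mathbf n$ is the Euclidean unit normal. To first order in $f$,
$$H_{\geucl}=2-2f-\Delta_{S^2}f,\qquad 4\,\partial_{\mathbf n}\log\theta_S=-2+3f .$$
Hence $D_f\mathcal M(0,\theta_S)=\frac14(1-\Delta_{S^2})$, which is invertible. For small $\e$ the Implicit Function Theorem provides a minimal graph $\Sigma$ with $\|f\|_{C^{2,1/2}}\le C\e^2$.

The operator $D_f\mathcal M(0,\theta_S)$ sends the constant $1$ to $\frac14$. By continuity there are universal $t_0,\e_0>0$ such that $\partial_t\mathcal M(f+t,\theta)>0$ whenever $|t|\le t_0$ and $\e\le\e_0$. The mean curvature of the dilate $e^t\Sigma$ thus has the sign of $t$. After decreasing $\e_0$, these dilates foliate a region that contains the shell in (1).

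A closed minimal surface with a point outside $\Sigma$ would touch some $e^t\Sigma$, $t>0$, from the inside. This is impossible, so $\Sigma$ is outermost. A closed minimal surface that avoids $B(0,2\e)$ and has a point inside $\Sigma$ would touch some $e^t\Sigma$, $t<0$, from the outside. This is also impossible. Such a surface is therefore contained in $\Sigma$, and so it equals $\Sigma$.
\end{proof}

\begin{remark}
The order $(r/m)^2$ is optimal. Let $Q(s)=\int|y|^2\mathcal P_2(s\cdot\hat y)\,d\mu(y)$ be the quadrupole term. By \eqref{H}, $\mathcal M(0,\theta)=-\frac54Q+O(\e^3)$. Since $(1-\Delta_{S^2})Q=7Q$, we obtain $f=\frac57Q+o(\e^2)$. The measure $\mu$ can be prescribed freely, so $Q$ can be of exact order $\e^2$.
\end{remark}

\end{document}
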